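# Point source localisation with a nearly minimal number of insertions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grid-free methods for point source localisation insert spikes one at a time, each insertion costing a global optimisation over the domain. To reach accuracy $\varepsilon$, such a method needs at least as many insertions as there are spikes in the sparsest measure of that accuracy, say $N$. We construct a method that, for every datum, reaches accuracy $2\varepsilon$ with $N\operatorname{polylog}(N/\varepsilon)$ insertions. This holds for local non-negative sensors, for smoothing operators of finite order, and for Gaussian and band-limited convolutions. No separation or non-degeneracy is assumed, and the constants depend neither on the number of sensors nor on the size of the domain. For arbitrary forward operators, the method converges at the rate of the squared entropy numbers of the convex hull of the atoms.

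## 1 Introduction

We ask how many spikes an algorithm has to insert to solve the point source localisation problem

$$
\min_{\mu\in\mathscr M_+(\Omega)}\ \Phi(\mu):=\frac12\|A\mu-b\|_Y^2+\alpha\|\mu\|_{\mathscr M}. \tag{1.1}
$$

Here $\Omega\subset\mathbb R^d$ is compact, $Y$ is a Hilbert space, $b\in Y$, and $\alpha>0$. The forward operator is $A\mu=\int A\delta_x\,d\mu(x)$, with $x\mapsto A\delta_x$ continuous. Grid-free methods place each new spike at a global minimiser of a dual certificate on $\Omega$. We call this nonconvex minimisation an *oracle call*.

Conditional gradient methods [2, 3] guarantee the error $O(1/k)$ after $k$ calls. Valkonen [20, 21] proves the same rate, in the iteration count, for forward-backward methods. In [21] he derives a sliding step from unbalanced optimal transport, and observes that it makes the methods much faster in practice. Linear, quadratic, or finite convergence is known when the solution is sparse and its certificate non-degenerate [11, 12, 14, 18]. Those results are asymptotic, and depend on the conditioning of the unknown solution. Neither kind of result bounds the work by the number of sources that the data call for.

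There is a natural benchmark. Let $N(\varepsilon)$ be the least number of spikes in a measure $\nu\ge0$ with $\Phi(\nu)\le\min\Phi+\varepsilon$. A method that adds one spike per call needs at least $N(\varepsilon)$ calls to reach this accuracy, however well it slides and merges. *We show that a single method meets this benchmark on every instance, up to logarithmic factors and a factor of two in the accuracy.*

More precisely, set

$$
\rho:=\max_{x\in\Omega}\|A\delta_x\|,\qquad M:=\frac{\|b\|^2}{2\alpha},\qquad \eta:=\frac{\varepsilon}{\rho^2M^2},\qquad N:=\max\{1,N(\varepsilon)\}. \tag{1.2}
$$

By Corollary 6.4, the method reaches the accuracy $2\varepsilon$ within the following number of calls.

| Forward operator | Oracle calls |
|---|---|
| Non-negative sensors, at most $N_\psi$ of which see any one point, as in the experiments of [21] | $CN_\psi N\log(2+N_\psi N/\eta)$ |
| Smoothing of finite order, $\lVert A\mu\rVert\asymp\lVert\mu\rVert_{H^{-r}}$ with $r>d/2$ | $CN\log^2(2+N/\eta)$ |
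| Convolution with, e.g., a Gaussian, an ideal low-pass filter, or an Airy pattern | $CN\log^{2d+1}(2+N/\eta)$ |

The constants do not depend on $b$, $\alpha$, $\Omega$, or the number of sensors, and the method does not know $N$. The spikes may be arbitrarily close or faint, and the solution need not be sparse or unique. The classical fully corrective method has no such guarantee: in Example 6.5 it needs $m$ calls where ours needs $O(\log m)$.

The method has two ingredients. The first, introduced in Section 2, is a log-determinant term in the weight optimisation step. In Section 3 we show that it makes every insertion decrease a potential by an absolute constant, even if the new atom is almost parallel to an old one. The second is a small penalty on the regions where the previous iterate produced little signal. We assemble the algorithm in Section 4, prove the main theorem in Section 5, and verify its assumptions in Section 6. Without the penalty, the method applies to any forward operator; we treat this in Section 7.

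Comparison with the best $N$-term approximation is the standard of optimality for adaptive wavelet methods [7]. For greedy sparse regression it is known under restricted isometry [8, 24], which fails for continuous dictionaries, and for general dictionaries it is computationally hard [13]. The closest results without separation that we know are [1, 5]. The first finds $O(N/\varepsilon^3)$-sparse approximate solutions of general non-negative linear systems with an $N$-sparse solution. The second interpolates Fourier-sparse signals with a number of terms polynomial in $N$ and in logarithmic factors. Particle methods [6, 10] avoid the oracle, but their global guarantees need many particles or give slow algebraic rates.

Several of our tools have earlier sources. Lemma 3.2 adapts the volume reduction argument of the method of inscribed ellipsoids [19] to a dimension-free objective, similar to that of Gaussian margin machines [9]. Equation (2.4) is a regularised equation for Lewis weights [15]. Our penalty is related to reweighted and multi-stage $\ell^1$ minimisation [4, 23]. Positivity is also used in place of separation in [17].

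### Notation and elementary results

We write $\mathscr M_+(\Omega)$ for the non-negative Radon measures and $\mathscr P(\Omega)$ for the probability measures on $\Omega$. A measure is *discrete* if its support is finite. For a scalar or vector valued function $g$, we abbreviate $g(\mu):=\int g\,d\mu$. The operator $z\otimes z$ is $y\mapsto\langle z,y\rangle z$, and $\|z\|_Q:=\langle Qz,z\rangle^{1/2}$. We recall that if $f$ is convex with a $1$-Lipschitz gradient, then its Fenchel conjugate $f^*$ is $1$-strongly convex. Outside Section 6, the constants $C$ and those implied by $\lesssim$ are absolute.

## 2 An approach to volume regularisation

We normalise the problem in Section 2.1. In Section 2.2 we define the regulariser and estimate its growth.

### 2.1 Basic definitions

We work with the problem

$$
J_*:=\min_{\mu\in\mathscr P(\Omega)}J(\mu),\qquad J(\mu):=f(a(\mu))+c(\mu), \tag{2.1}
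$$

under the following standing assumption. The minimum exists by weak-$*$ compactness.

**Assumption 2.1.** $\Omega$ is a compact metric space, $Y$ is a real Hilbert space, and we have:

1. **Normalised atoms:** $a:\Omega\to Y$ is continuous, and $\max_x\|a(x)\|=1$.
2. **Smooth objective:** $f:Y\to\mathbb R$ is convex with a $1$-Lipschitz gradient, and $c:\Omega\to\mathbb R$ is continuous.

**Remark 2.2 (Reduction of the point source problem).** In (1.1), let $A\neq0$ and $b\ne0$. Every $\mu\geq 0$ with $\Phi(\mu)\le\Phi(0)$ has mass at most $M$. Set

$$
a(x):=\frac{A\delta_x}{\rho},\qquad c(x):=\frac{\alpha}{\rho^2M},\qquad f(y):=\frac12\Big\|y-\frac{b}{\rho M}\Big\|^2 .
$$

Add to $\Omega$ an isolated point $\dagger$, with $a(\dagger)=0$ and $c(\dagger)=0$, to carry the unused mass. Then $\Phi(M\mu|_\Omega)=\rho^2M^2J(\mu)$ for all $\mu\in\mathscr P(\Omega\cup\{\dagger\})$.

### 2.2 The volume functional

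To handle the mass constraint, let $\hat Y:=Y\times\mathbb R$, $\hat a(x):=(a(x),1)$, $e:=(0,1)$, and $\Pi:=\mathrm{Id}-e\otimes e$. We identify $Y$ with $Y\times\{0\}$. Let $\mathscr Q$ be the convex set of positive definite self-adjoint operators $Q$ on $\hat Y$ such that $Q-\mathrm{Id}$ has finite rank. For a discrete $\mu\in\mathscr P(\Omega)$ and $t>0$, define

$$
R(t\mu):=\inf_{Q\in\mathscr Q}\Big(H(Q)+t\int\|\hat a\|_Q\,d\mu\Big),\qquad H(Q):=\frac12\operatorname{tr}\big(\Pi(Q-\mathrm{Id})\big)-\frac12\log\det Q. \tag{2.2}
$$

As an infimum of affine functions, $R$ is concave in $\mu$. It is non-decreasing in $t$. Roughly, it is the logarithm of the volume spanned by the atoms of $\mu$ at the resolution $1/t$.

**Lemma 2.3.** *The infimum in (2.2) is attained, and $1+\log t\le R(t\mu)\le1+\log t+t$.*

*Proof.* The choice $Q=\Pi+t^{-2}e\otimes e$ gives the upper bound. For any $Q\in\mathscr Q$, let $Q_Y$ be its compression to $Y$, and $\tau:=\langle Q^{-1}e,e\rangle^{-1/2}$. Then $\det Q=\tau^2\det Q_Y$ and $1=\langle\hat a,e\rangle\le\|\hat a\|_Q/\tau$. Since $\operatorname{tr}(Q_Y-\mathrm{Id})\ge\log\det Q_Y$, we get

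$$
H(Q)+t\int\|\hat a\|_Q\,d\mu\ge\frac12\big[\operatorname{tr}(Q_Y-\mathrm{Id})-\log\det Q_Y\big]+t\tau-\log\tau\ge1+\log t. \tag{2.3}
$$

Let $W$ be the span of $e$ and $\hat a(\operatorname{supp}\mu)$. Replace $Q$ by its compression to $W$, extended by the identity on $W^\perp\subset Y$. This leaves the integral unchanged and, by Fischer's determinant inequality, does not increase $H$. We may therefore minimise over operators on the finite-dimensional space $W$.

On a sublevel set, (2.3) confines $\tau$ and the eigenvalues of $Q_Y$ to a compact subset of $(0,\infty)$. Hence $\det Q$ is bounded away from zero, and $\int\|\hat a\|_Q\,d\mu$ is bounded. As $\|e\|_Q\le\|\hat a\|_Q+\|a\|_Q$, also $Q$ is bounded. Thus the sublevel sets are compact. ∎

The growth of $R$ is controlled by the *effective dimension*

$$
D_t(\mu):=\inf_V\Big(\dim V+t\int\operatorname{dist}(a(x),V)\,d\mu(x)\Big),
$$

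where $V$ ranges over the finite-dimensional subspaces of $Y$. This quantity is non-decreasing in $t$.

**Lemma 2.4.** *We have $R(2t\mu)\le R(t\mu)+1+D_t(\mu)$.*

*Proof.* Let $Q$ attain $R(t\mu)$. Differentiating in finite-rank directions gives

$$
Q^{-1}=\Pi+T\qquad\text{for}\qquad T:=t\int\frac{\hat a\otimes\hat a}{\|\hat a\|_Q}\,d\mu. \tag{2.4}
$$

Using the same $Q$ for $2t\mu$, we obtain $R(2t\mu)-R(t\mu)\le t\int\|\hat a\|_Q\,d\mu=\operatorname{tr}(TQ)$.

Fix $V$, and let $P$ be the orthogonal projection onto $V\oplus\mathbb Re$. Since $TQ=\mathrm{Id}-\Pi Q$, and $P\Pi$ is the projection onto $V$, we have $\operatorname{tr}(PTQ)\le\dim V+1$. By (2.4), $\Pi\le Q^{-1}$, so $\|\Pi Q\hat a\|\le\|\hat a\|_Q$. The vector $(\mathrm{Id}-P)\hat a$ lies in $Y$ and has the norm $\operatorname{dist}(a,V)$. Therefore

$$
\operatorname{tr}\big((\mathrm{Id}-P)TQ\big)=t\int\frac{\langle(\mathrm{Id}-P)\hat a,\Pi Q\hat a\rangle}{\|\hat a\|_Q}\,d\mu\le t\int\operatorname{dist}(a,V)\,d\mu .
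$$

Adding the two traces and taking the infimum over $V$ gives the claim. ∎

## 3 Estimates for the master problem

Throughout this section, $t>0$ and a finite non-empty set $S\subset\Omega$ are fixed. We set up the weight optimisation problem and its dual in Section 3.1. In Section 3.2 we analyse the two possible outcomes of an oracle call.

### 3.1 Duality

The *master problem* is the convex problem

$$
\operatorname{Val}(S):=\inf_{\mu\in\mathscr P(S)}\Psi(\mu),\qquad\Psi(\mu):=t^2J(\mu)-R(t\mu).
$$

For $u=(p,\lambda)\in\hat Y$, let $\varphi(u):=f^*(p)+\lambda$, and define the *certificate* $s_u(x):=c(x)+\langle\hat a(x),u\rangle$. By the Fenchel–Young inequality,

$$
J(\nu)+\varphi(u)\ge s_u(\nu)\qquad\text{for all }\nu\in\mathscr P(\Omega). \tag{3.1}
$$

The usual dual problem minimises $\varphi$ subject to $s_u\ge0$. We instead require a whole ellipsoid around $u$ to satisfy the constraints in $S$. Thus we call $(u,Q)\in\hat Y\times\mathscr Q$ *feasible for $S$* if

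$$
\|\hat a(x)\|_Q\le t\,s_u(x)\qquad\text{for all }x\in S,
$$

and we give it the cost $\Theta(u,Q):=t^2\varphi(u)+H(Q)$.

**Lemma 3.1.** *The infimum of $\Theta$ over the pairs feasible for $S$ equals $-\operatorname{Val}(S)$.*

*Proof.* Write $Q=B^2$ with $B\in\mathscr Q$. The cost and the finitely many constraints $\|B\hat a(x)\|\le ts_u(x)$ are convex in $(u,B)$. Slater's condition holds with $B=\mathrm{Id}$, $p\in\operatorname{dom}f^*$, and $\lambda$ large. With the multipliers written as $t\mu$ for $\mu\in\mathscr M_+(S)$, the Lagrangian is

$$
t^2\big(\varphi(u)-s_u(\mu)\big)+H(Q)+t\int\|\hat a\|_Q\,d\mu .
$$

Its infimum over $\lambda$ is $-\infty$ unless $\mu\in\mathscr P(S)$. In that case, its infimum over $(u,Q)$ is $-t^2J(\mu)+R(t\mu)$. Lagrangian duality gives the claim. ∎

We only need a fixed accuracy. We say that $(\mu,u,Q)$ *solves the master problem on $S$* if $\mu\in\mathscr P(S)$, the pair $(u,Q)$ is feasible for $S$, and

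$$
\Psi(\mu)+\Theta(u,Q)\le\theta:=1/200. \tag{3.2}
$$

By Lemma 3.1, such triples exist, and they satisfy $\Psi(\mu)\le\operatorname{Val}(S)+\theta$ and $\Theta(u,Q)\le-\operatorname{Val}(S)+\theta$.

### 3.2 Insertion and termination

**Lemma 3.2 (Gain of an insertion).** *Let $(\mu,u,Q)$ solve the master problem on $S$. If $s_u(x)<0$, then*

$$
\operatorname{Val}(S\cup\{x\})\le\operatorname{Val}(S)-\log(9/8)+\theta .
$$

*Proof.* Let $(u',Q')$ be feasible for $S\cup\{x\}$, with finite cost. Let $G$ be the geometric mean of $Q$ and $Q'$ from Lemma A.1, and set

$$
\bar u:=\frac{u+u'}2,\qquad v:=\frac{u-u'}2,\qquad \bar Q:=\frac78G+\frac1{16}(Q+Q')+\frac34t^2\,v\otimes v .
$$

For a point $y\in\Omega$, abbreviate $\sigma:=\|\hat a(y)\|_Q$, $\sigma':=\|\hat a(y)\|_{Q'}$, $s:=s_u(y)$, and $s':=s_{u'}(y)$. Then $\|\hat a(y)\|_G^2\le\sigma\sigma'$ and

$$
\|\hat a(y)\|_{\bar Q}^2=\frac78\|\hat a(y)\|_G^2+\frac{\sigma^2+\sigma'^2}{16}+\frac3{16}t^2(s-s')^2. \tag{3.3}
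$$

*Feasibility:* If $y\in S$, then $\sigma\le ts$ and $\sigma'\le ts'$. Hence (3.3) is at most

$$
t^2\Big(\frac78ss'+\frac{s^2+s'^2}{16}+\frac3{16}(s-s')^2\Big)=t^2\Big(\frac{s+s'}2\Big)^2 .
$$

Thus $(\bar u,\bar Q)$ is feasible for $S$.

*Volume:* If $y=x$, then $s<0$, so $t(s'-s)\ge\sigma'$. Since $\sigma^2+4\sigma'^2\ge4\sigma\sigma'$, (3.3) yields $\|\hat a(x)\|^2_{\bar Q}\ge\frac98\|\hat a(x)\|_G^2$. Moreover, $\bar Q\ge G$, because $Q+Q'\ge2G$. All the eigenvalues of $G^{-1/2}\bar QG^{-1/2}$ are therefore at least $1$, and one is at least $9/8$. Hence $\det\bar Q\ge\frac98(\det Q\det Q')^{1/2}$.

*Cost:* Using this bound, $\bar Q\le\frac12(Q+Q')+\frac34t^2v\otimes v$, and the strong convexity of $f^*$, we get

$$
H(\bar Q)\le\frac{H(Q)+H(Q')}2+\frac38t^2\|\Pi v\|^2-\frac12\log\frac98,\qquad
\varphi(\bar u)\le\frac{\varphi(u)+\varphi(u')}2-\frac12\|\Pi v\|^2 .
$$

Consequently,

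$$
-2\operatorname{Val}(S)\le2\Theta(\bar u,\bar Q)\le-\operatorname{Val}(S)+\theta+\Theta(u',Q')-\log(9/8).
$$

We finish by taking the infimum over $(u',Q')$ and using Lemma 3.1. ∎

**Lemma 3.3 (Accuracy at termination).** *Let $(\mu,u,Q)$ solve the master problem on $S$. If $s_u\ge-t^{-2}$ on $\Omega$, then*

$$
t^2\big(J(\mu)-J(\nu)\big)\le4+2D_t(\mu)\qquad\text{for all }\nu\in\mathscr P(\Omega).
$$

*Proof.* Let $\kappa:=t\int\|\hat a\|_Q\,d\mu$. By (3.1) and feasibility, $t^2(J(\mu)+\varphi(u))\ge\kappa$. Thus (3.2) gives $H(Q)+\kappa\le R(t\mu)+\theta$. It follows that

$$
R(t\mu/2)\le H(Q)+\kappa/2\le R(t\mu)+\theta-\kappa/2 .
$$

Lemma 2.4 now shows that $\kappa\le2\theta+2+2D_t(\mu)$. On the other hand, (3.2) and $R(t\mu)\le H(Q)+\kappa$ give $t^2(J(\mu)+\varphi(u))\le\theta+\kappa$. Finally, $t^2(J(\nu)+\varphi(u))\ge-1$ by (3.1). Combining the last three estimates proves the claim. ∎

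## 4 Ellipsoidal point insertion

We state the method in Section 4.1, for now with unspecified penalties, and count its oracle calls in Section 4.2.

### 4.1 The algorithm

**Algorithm 4.1.** Call the oracle for a point $x_0$ that minimises $c+\langle a,\nabla f(0)\rangle$ to within $1$. Set $S:=\{x_0\}$ and $\mu^{-1}:=\delta_{x_0}$.

For each *stage* $j=0,1,\ldots$, choose a continuous penalty $\omega_j\ge0$ on $\Omega$. With $t=t_j:=2^j$, and with $c$ replaced by $c+3\omega_j/t_j$, do the following:

1. Solve the master problem on $S$ for $(\mu,u,Q)$.
2. Call the oracle for a point $x$ with $s_u(x)\le\min_\Omega s_u+t^{-2}$.
3. If $s_u(x)\ge0$, output $\mu^j:=\mu$ and go to the next stage.
4. Otherwise, replace $S$ by $S\cup\{x\}$, or by any set of no larger cardinality whose value is at most $\operatorname{Val}(S\cup\{x\})+\theta$. Return to step 1.

**Remark 4.2 (The steps).** If the master problem is solved exactly, then $p=\nabla f(a(\mu))$. Apart from the penalty, step 2 is then the usual insertion step of a conditional gradient method. Step 4 permits any sliding, merging, or pruning that does not increase $\Psi$. For the quadratic $f$ of Remark 2.2, step 1 is a determinant maximisation problem with $O(|S|^2)$ variables and $|S|$ second-order cone constraints, to which interior point methods apply [22]. The number of spikes never exceeds the number of calls.

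### 4.2 Counting the oracle calls

With $J$ always denoting the unpenalised objective from now on, we introduce the scaled error and the scaled penalty

$$
E_j:=4^j\big(J(\mu^j)-J_*\big)\qquad\text{and}\qquad Z_j(\mu):=t_j\,\omega_j(\mu).
$$

By smoothness and convexity, $J(\mu^{-1})\le J_*+3/2$. Hence $E_{-1}\le3/8$.

**Lemma 4.3.** *Every stage $j$ terminates, and for all $\nu\in\mathscr P(\Omega)$,*

$$
E_j+3Z_j(\mu^j)\le4^j\big(J(\nu)-J_*\big)+3Z_j(\nu)+4+2D_{t_j}(\mu^j). \tag{4.1}
$$

*The total number of calls up to the end of stage $j$ is at most*

$$
40\sum_{i=0}^j\Big(1+E_{i-1}+Z_i(\mu^{i-1})+D_{t_i}(\mu^j)\Big). \tag{4.2}
$$

*Proof.* By Lemma 3.2, each execution of step 4 decreases $\operatorname{Val}(S)$ by at least $\log(9/8)-2\theta\ge1/10$. By Lemma 2.3, $\operatorname{Val}(S)$ is bounded from below within a stage, so the stage terminates. At that point $s_u\ge-t^{-2}$ on $\Omega$, and (4.1) is Lemma 3.3 for the penalised objective.

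At the start of stage $i$, we have $\operatorname{supp}\mu^{i-1}\subset S$. Hence

$$
\operatorname{Val}(S)\le4^iJ_*+4E_{i-1}+3Z_i(\mu^{i-1})-R(t_i\mu^{i-1}).
$$

At its end, $\operatorname{Val}(S)\ge4^iJ_*-R(t_i\mu^i)-\theta$. The number $k_i$ of insertions in stage $i$ therefore satisfies

$$
k_i/10\le1+4E_{i-1}+3Z_i(\mu^{i-1})+R(t_i\mu^i)-R(t_i\mu^{i-1}).
$$

We have $R(t_0\mu^{-1})\ge0$, and $R(t_i\mu^{i-1})\ge R(t_{i-1}\mu^{i-1})$ for $i\ge1$. Summed over $i\le j$, the $R$-terms thus telescope to at most $R(t_j\mu^j)$. By Lemmas 2.3 and 2.4,

$$
R(t_j\mu^j)\le2+\sum_{i<j}\big(1+D_{t_i}(\mu^j)\big).
$$

Adding the $j+2$ calls that do not lead to step 4, we obtain (4.2). ∎

## 5 Instance optimal convergence of function values

We now choose the penalties so that the effective dimension of the iterates stays proportional to the sparsity of any competing measure. Section 5.1 states the structure that this requires, and Section 5.2 contains the main theorem.

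### 5.1 Assumptions

We need non-negative test functions $g_i$ that detect where a measure carries mass, and subspaces $V_i$ that resolve the atoms there.

**Assumption 5.1.** The function $f$ is $\gamma$-strongly convex for some $\gamma>0$. There are a finite index set $\mathscr I$, continuous functions $g_i:\Omega\to[0,\infty)$, subspaces $V_i\subset Y$, and numbers $\Lambda,n_0\ge1$ and $h\in[0,1]$ such that:

1. **Stability:** $\sum_ig_i(\mu)^2\le\gamma\Lambda\|a(\mu)\|^2$ for all discrete signed measures $\mu$.
2. **Approximation:** $\dim V_i\le\Lambda$, and for all $I\subset\mathscr I$ and $x\in\Omega$,
$$
\operatorname{dist}\Big(a(x),\sum_{i\in I}V_i\Big)\le\sum_{i\notin I}g_i(x)+h .
$$
3. **Locality:** For each $x\in\Omega$ there is a set $T_x\subset\mathscr I$ with $|T_x|\le n_0$ and $\sum_{i\notin T_x}g_i(x)\le h$.

The size of $\mathscr I$ will play no role. In Algorithm 4.1, we take

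$$
I_j:=\{i\in\mathscr I\mid t_j\,g_i(\mu^{j-1})>32\Lambda\}\qquad\text{and}\qquad\omega_j:=\sum_{i\notin I_j}g_i. \tag{5.1}
$$

By stability, each $g_i$ has the form $\langle a(\cdot),y_i\rangle$ for some $y_i\in Y$. The penalty therefore only shifts the residual that is passed to the standard oracle. The subspaces $V_i$ are needed only in the analysis.

### 5.2 Convergence of function values

**Theorem 5.2 (Instance optimality).** *Suppose Assumptions 2.1 and 5.1 hold, and run Algorithm 4.1 with the penalties (5.1). Let $\varepsilon\in(0,1]$ satisfy $\varepsilon\ge h^2$. Suppose that some $\nu\in\mathscr P(\Omega)$ with at most $N$ spikes satisfies $J(\nu)\le J_*+\varepsilon$. Then there is a stage $j_*$, completed within a total of*

$$
C\,\Lambda n_0N\log\frac{2\Lambda n_0N}{\varepsilon}
$$

*oracle calls, such that $J(\mu^j)\le J_*+2\varepsilon$ for all $j\ge j_*$. The constant $C$ is absolute.*

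*Proof.* Abbreviate $n:=n_0N$, $\tau_j:=4^j\varepsilon$, and $U_j:=4E_{j-1}+\tau_j$. Note that $t_jh\le\sqrt{\tau_j}$.

*The size of $I_j$:* Let $T$ be the union of the sets $T_x$ over $x\in\operatorname{supp}\nu$. Then $|T|\le n$ and $\sum_{i\notin T}g_i(\nu)\le h$. Set $w_i:=g_i(\nu)$ for $i\in T$, and $w_i:=0$ otherwise.

If $\bar\mu$ solves (2.1), strong convexity gives $\frac\gamma2\|a(\mu-\bar\mu)\|^2\le J(\mu)-J_*$ for all $\mu\in\mathscr P(\Omega)$. We apply this to $\mu^{j-1}$ and $\nu$, and use stability and $h\le\sqrt\varepsilon$, to get

$$
\Big(\sum_i\big(g_i(\mu^{j-1})-w_i\big)^2\Big)^{1/2}\le\sqrt{2\Lambda}\Big(\sqrt{J(\mu^{j-1})-J_*}+2\sqrt\varepsilon\Big).
$$

Hence

$$
\sum_it_j^2\big(g_i(\mu^{j-1})-w_i\big)^2\le10\Lambda U_j. \tag{5.2}
$$

Each $i\in I_j\setminus T$ contributes at least $(32\Lambda)^2$ to this sum. Therefore

$$
\Lambda|I_j|\le\Lambda n+U_j/100. \tag{5.3}
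$$

*The penalty of the competitor:* For $i\in T\setminus I_j$, we have $t_jw_i\le32\Lambda+t_j|g_i(\mu^{j-1})-w_i|$. By (5.2) and the Cauchy–Schwarz inequality,

$$
Z_j(\nu)\le32\Lambda n+\sqrt{10\Lambda nU_j}+\sqrt{\tau_j}. \tag{5.4}
$$

*The error recursion:* Taking $V=\sum_{i\in I_j}V_i$ in the definition of the effective dimension gives

$$
D_t(\mu^j)\le\Lambda|I_j|+Z_j(\mu^j)+\sqrt{\tau_j}\qquad\text{for all }t\le t_j. \tag{5.5}
$$

We insert (5.3)–(5.5) into (4.1). The term $2Z_j(\mu^j)$ is absorbed by the left-hand side, and we obtain

$$
E_j+Z_j(\mu^j)\le\tau_j+4+98\Lambda n+\frac{U_j}{50}+3\sqrt{10\Lambda nU_j}+5\sqrt{\tau_j}.
$$

By Young's inequality, $3\sqrt{10\Lambda nU_j}\le U_j/50+1125\Lambda n$ and $5\sqrt{\tau_j}\le U_j/100+625$. Thus

$$
E_j+Z_j(\mu^j)\le\frac15E_{j-1}+\frac{21}{20}\tau_j+2000\Lambda n .
$$

Since $E_{-1}\le3/8$ and $\tau_{j-1}=\tau_j/4$, induction yields

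$$
E_j+Z_j(\mu^j)\le\frac32\tau_j+2500\Lambda n\qquad\text{for all }j\ge0. \tag{5.6}
$$

Let $j_*$ be the first stage with $\tau_{j_*}\ge5000\Lambda n$. For $j\ge j_*$, (5.6) gives $E_j\le2\tau_j$, which is the claimed accuracy.

*The number of calls:* For $j\le j_*$, we have $\tau_j\le20000\Lambda n$. By (5.6), (5.3), and (5.5), each of

$$
E_{j-1},\qquad Z_j(\mu^j),\qquad\Lambda|I_j|,\qquad D_{t_j}(\mu^{j_*})
$$

is then $\lesssim\Lambda n$. It remains to bound $Z_j(\mu^{j-1})$. Every $i\notin I_j$ satisfies $t_jg_i(\mu^{j-1})\le32\Lambda$. For $1\le j\le j_*$, we split these indices according to whether they belong to $I_{j-1}$, and get

$$
Z_j(\mu^{j-1})\le2Z_{j-1}(\mu^{j-1})+32\Lambda|I_{j-1}|\lesssim\Lambda n .
$$

For $j=0$, locality gives $Z_0(\mu^{-1})\le32\Lambda n_0+h$. Thus (4.2) bounds the number of calls by $C(j_*+1)\Lambda n$. Since $j_*+1\lesssim\log(2\Lambda n/\varepsilon)$, this finishes the proof. ∎

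The algorithm uses neither $N$ nor $\varepsilon$. One run therefore satisfies the theorem for all admissible pairs $(N,\varepsilon)$ simultaneously.

## 6 Specific forward operators

We verify Assumption 5.1 for sensors in Section 6.1, and for convolutions and smoothing operators in Section 6.2. We return to (1.1) in Section 6.3. Throughout, $a$ and $f$ are as in Remark 2.2, so $\gamma=1$. We always set $g_i(\dagger):=0$, which makes the conditions trivial at the added point.

### 6.1 Local sensors

**Lemma 6.1.** *Let $Y=\mathbb R^m$. Suppose that each vector $A\delta_x$ is non-negative and has at most $N_\psi$ non-zero entries. Then Assumption 5.1 holds with $\Lambda=1$, $n_0=N_\psi$, and $h=0$.*

*Proof.* Let $g_i(x)$ be the $i$th entry of $a(x)$, and $V_i$ the $i$th coordinate axis. Stability and locality are immediate. Approximation holds because the $\ell^2$ norm is at most the $\ell^1$ norm. ∎

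In this case, the penalty simply raises the residual by $3/t_j$ at the sensors outside $I_j$.

### 6.2 Convolutions and smoothing operators

Let $w\ge0$ be integrable on $\mathbb R^d$, and write $\hat\mu(\xi):=\int e^{-\mathrm i\langle\xi,x\rangle}d\mu(x)$. We assume that

$$
C_1^{-1}\|A\mu\|^2\le\int|\hat\mu|^2w\,d\xi\le C_1\|A\mu\|^2\qquad\text{for all discrete signed }\mu\text{ on }\Omega. \tag{6.1}
$$

If $A\mu=\psi*\mu\in L^2(\mathbb R^d)$, this holds with $w=|\hat\psi|^2$. In this subsection, the constants depend only on $d$, $w$, and $C_1$.

It suffices to treat the model atoms $a_0(x):=e^{-\mathrm i\langle\cdot,x\rangle}\in L^2(w)$, regarding $L^2(w)$ as a real Hilbert space. Indeed, by (6.1), the map $a_0(x)\mapsto a(x)$ extends to an isomorphism between the closed spans of the atoms. Given $g_i$ and $V_i$ for $a_0$, we multiply $g_i$ by the norm of this isomorphism. We project $V_i$ onto the closed span of $a_0(\Omega)$, and take its image. This changes $\Lambda$ and $h$ only by constant factors.

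**Lemma 6.2.** *Suppose (6.1) holds with $w(\xi)=(1+|\xi|^2)^{-r}$ and $r>d/2$. Then, for every $h\in(0,1]$, Assumption 5.1 holds with $\Lambda\lesssim1$ and $n_0\lesssim\log(2/h)$.*

*Proof.* Let $s:=r-d/2$ and $k:=\lfloor s\rfloor+1$. The indices are the half-open dyadic cubes $K$ that meet $\Omega$ and have side $\ell=2^{-l}$ with $0\le l\le L$. Write $x_K$ for the centre of $K$. Let $V_K$ be the complex span of the functions

$$
\xi\mapsto 1_{\{|\xi|\le1/\ell\}}\,\xi^\beta e^{-\mathrm i\langle\xi,x_K\rangle},\qquad|\beta|<k .
$$

For $x\in K$, Taylor's formula gives

$$
\operatorname{dist}(a_0(x),V_K)^2\lesssim\int_{|\xi|\le1/\ell}(\ell|\xi|)^{2k}|\xi|^{-2r}d\xi+\int_{|\xi|>1/\ell}|\xi|^{-2r}d\xi\lesssim\ell^{2s}. \tag{6.2}
$$

Fix an even function $0\le\chi\in C_c^\infty(\mathbb R^d)$ with $\chi\ge1$ on $[-\frac12,\frac12]^d$. For a sufficiently large constant $C_0$, set

$$
g_K(x):=C_0\ell^s\chi\big((x-x_K)/\ell\big).
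$$

Choose $L\lesssim\log(2/h)$ so that $C_02^{-Ls}\le h$.

*Approximation:* If $I$ contains all the cubes that contain $x$, we use (6.2) on the smallest one. Otherwise, let $K$ be the largest cube that contains $x$ and is not in $I$. Either its parent is in $I$, and we use (6.2) on the parent, or $\ell=1$, and we use $\|a_0(x)\|\lesssim1$. In both cases, the distance is at most $C_0\ell^s\le g_K(x)$.

*Locality:* On each level, only a bounded number of the $g_K$ are non-zero at $x$.

*Stability:* Let $F:=\chi(\cdot/\ell)*\mu$. The Sobolev embedding $H^d\subset C^0$, rescaled to each cube of side $\ell$, gives

$$
\sum_{K\text{ of side }\ell}g_K(\mu)^2\lesssim\ell^{2s-d}\sum_{|\beta|\le d}\ell^{2|\beta|}\|\partial^\beta F\|_{L^2}^2\lesssim\int\frac{\ell^{2r}}{(1+\ell|\xi|)^{2r+1}}|\hat\mu|^2d\xi .
$$

The second step uses Plancherel's theorem and the rapid decay of $\hat\chi$. Summed over the dyadic $\ell\le1$, the weights in the last integral are $\lesssim w(\xi)$. ∎

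**Lemma 6.3.** *Suppose (6.1) holds, that $w$ is bounded from below by a positive constant near the origin, and that $\int e^{\delta|\xi|}w\,d\xi<\infty$ for some $\delta>0$. Then, for every $h\in(0,1]$, Assumption 5.1 holds with $\Lambda,n_0\lesssim\log^d(2/h)$.*

*Proof.* After rescaling $\mathbb R^d$, we may assume that $w\gtrsim1$ on $[-1,1]^d$. The indices are the $z\in\mathbb Z^d$ whose cube $z+[-\frac12,\frac12]^d$ meets $\Omega$. With $\operatorname{sinc}y:=(\sin y)/y$ and an integer $k\ge1$, set

$$
g(x):=2^d\|a_0(0)\|\prod_{l=1}^d\operatorname{sinc}^{2k}\Big(\frac{x_l}{2k}\Big),\qquad g_z:=g(\cdot-z).
$$

The Fourier transform of $g$ is supported in $[-1,1]^d$. Since $\operatorname{sinc}y\ge1-y^2/6$, we have $g\ge\|a_0(0)\|$ on $[-\frac12,\frac12]^d$. Since $|\operatorname{sinc}y|\le e^{-y^2/6}$ for $|y|\le\pi$, and $|\operatorname{sinc}y|\le1/|y|$, we have $\|g\|_{L^1}\lesssim k^{d/2}$.

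*Stability:* By the sampling theorem,

$$
\sum_zg_z(\mu)^2\le\|g*\mu\|_{L^2}^2\lesssim\|g\|_{L^1}^2\int_{[-1,1]^d}|\hat\mu|^2d\xi\lesssim k^d\|a_0(\mu)\|^2 .
$$

*Locality:* Let $T_x$ consist of the $z$ with $|x-z|_\infty\le4k$, so that $|T_x|\lesssim k^d$. In one coordinate, the sum of $(2k/|x_l-z_l|)^{2k}$ over $|x_l-z_l|>4k$ is at most $10\cdot4^{-k}$. Hence $\sum_{z\notin T_x}g_z(x)\lesssim k^{d-1}4^{-k}\lesssim2^{-k}$.

*Approximation:* Cover the cube of $z$ by a bounded number of balls of radius $\delta/4$, with centres $y$. Let $V_z$ be the complex span of the functions $\xi^\beta e^{-\mathrm i\langle\xi,y\rangle}$ with $|\beta|<k$. Then $\dim V_z\lesssim k^d$. The Taylor remainder is at most $(\delta|\xi|/4)^k/k!\le2^{-k}e^{\delta|\xi|/2}$. Hence $\operatorname{dist}(a_0(x),V_z)\lesssim2^{-k}$ for all $x$ in the cube of $z$. This suffices if $z\in I$. If $z\notin I$, the distance is at most $\|a_0(x)\|\le g_z(x)$.

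We finish by choosing $k\lesssim\log(2/h)$ so large that the terms of order $2^{-k}$ are at most $h$. ∎

### 6.3 The point source problem

**Corollary 6.4.** *Consider (1.1) with $A\ne0$ and $b\ne0$. Let $\varepsilon>0$, define $\eta$ and $N$ by (1.2), and suppose $\eta\le1$. Apply Algorithm 4.1 with the penalties (5.1) to the problem of Remark 2.2, taking $h=\sqrt\eta$ in Lemmas 6.2 and 6.3. Then it produces a discrete $\mu\ge0$ with $\Phi(\mu)\le\min\Phi+2\varepsilon$ within*

1. *$CN_\psi N\log(2+N_\psi N/\eta)$ calls in the setting of Lemma 6.1;*
2. *$CN\log^2(2+N/\eta)$ calls in the setting of Lemma 6.2;*
3. *$CN\log^{2d+1}(2+N/\eta)$ calls in the setting of Lemma 6.3.*

*In the first case, $C$ is absolute. In the other two, it depends only on $d$, $w$, and $C_1$.*

*Proof.* A sparsest $\varepsilon$-optimal measure either is zero, or has a smaller value of $\Phi$ than the zero measure. Its mass is therefore at most $M$. It corresponds to a $\nu\in\mathscr P(\Omega\cup\{\dagger\})$ with at most $2N$ spikes and $J(\nu)\le J_*+\eta$. We apply Theorem 5.2 with the accuracy $\eta$, and the respective lemma. ∎

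In particular, for local sensors and a solution with $k$ spikes, the convergence is globally linear: the accuracy $2\varepsilon$ costs $O(N_\psi k\log(2+N_\psi k/\eta))$ calls, wherever the spikes are. The next example shows that the classical method cannot match Corollary 6.4.

**Example 6.5 (The fully corrective method).** Let $\Omega=\{1,\ldots,m\}$ with $m\ge3$, and let $\alpha=1$ and $\delta^2=1/(16m)$. In the standard basis of $\mathbb R^m$, set $A\delta_2:=(1-2\delta^2)e_1+\delta e_2$, and $A\delta_i:=e_i$ for $i\ne2$. Take $b:=b_0+p_0$ with

$$
b_0:=(1,\delta,2\delta^2,\ldots,2\delta^2),\qquad p_0:=(1,2\delta,1,\ldots,1).
$$

Since $\langle A\delta_i,p_0\rangle=1$ for all $i$, the objective equals $\frac12\|A\mu-b_0\|^2$ up to an additive constant, which we drop. The single spike $\delta_2$ has value at most $\varepsilon:=\delta^2/8$. As $N_\psi=2$ and $\eta\gtrsim m^{-3}$, Algorithm 4.1 reaches the accuracy $2\varepsilon$ in $O(\log m)$ calls.

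Started from zero, the fully corrective conditional gradient method [18] first inserts the point $1$. The constraint violation is then $\delta^2$ at the point $2$, but $2\delta^2$ at each of $3,\ldots,m$. The method therefore inserts all of the latter first. Until its $m$th insertion, its value is at least $\delta^2/2$, so its error is at least $3\varepsilon$.

## 7 Extension to arbitrary forward operators

We finally drop Assumption 5.1. Let $\mathscr K$ be the closed convex hull of $\pm a(\Omega)$. Its *entropy number* $\varepsilon_n$ is the infimum of the radii for which $2^n$ balls cover $\mathscr K$. Li and Siegel [16] bound the error of the orthogonal greedy algorithm by $\varepsilon_n$. That algorithm constrains neither the signs nor the size of the weights. With the help of their volume argument, we obtain the corresponding bound for the constrained problem (2.1). It also covers signed measures, through two copies of $\Omega$ with opposite atoms.

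**Theorem 7.1 (Entropy rate).** *Suppose Assumption 2.1 holds, and run Algorithm 4.1 with $\omega_j\equiv0$. For every $n\ge1$, some stage $j$ is completed within $Cn$ calls and satisfies $J(\mu^j)-J_*\le C\varepsilon_n^2$. The constant $C$ is absolute.*

*Proof.* Choose $x_1,x_2,\ldots$ successively so that $x_l$ maximises the distance $r_l$ of $a(x_l)$ from the span of $a(x_1),\ldots,a(x_{l-1})$. Then $r_l$ is non-increasing. Let $q(t)$ be the number of $l\ge1$ with $tr_l>l$. For every discrete $\mu\in\mathscr P(\Omega)$, we have

$$
D_t(\mu)\le q(t)+tr_{q(t)+1}\le2q(t)+1 .
$$

By Lemma 4.3, $E_j\le6+4q(t_j)$, and stage $j$ is completed within $C\sum_{i\le j}(1+q(t_i))$ calls.

Write $t:=t_j$ and $q:=q(t)$. The convex hull $\mathscr C\subset\mathscr K$ of $\pm a(x_1),\ldots,\pm a(x_q)$ has the $q$-dimensional volume $2^q\prod_{l\le q}r_l/q!$. Exchanging the order of summation, we get

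$$
\sum_{i\le j}q(t_i)\le\sum_{l\le q}\log_2\frac{2tr_l}{l}=\log_2\big(t^q\operatorname{vol}_q\mathscr C\big).
$$

A Euclidean ball of radius $r$ has volume at most $e^{\pi r^2}$ in any dimension, because $\int e^{-\pi|y|^2}dy=1$. Covering $t\mathscr C$ by $2^n$ balls thus shows that $\sum_{i\le j}q(t_i)\le n+5t^2\varepsilon_n^2$. This is trivially true also when $q=0$.

Since $\mathscr K$ lies in the unit ball and contains a segment of length $2$, we have $2^{-n}\le\varepsilon_n\le1$. Let $j$ be the first stage with $t_j\varepsilon_n\ge\sqrt n$. Then $t_j\varepsilon_n\le2\sqrt n$ and $j\lesssim n$. Hence both the number of calls and $E_j$ are $\lesssim n$. It follows that $J(\mu^j)-J_*\lesssim n/t_j^2\le\varepsilon_n^2$. ∎

## 8 Conclusion

For the standard forward operators of point source localisation, the number of insertions is governed by the sparsity of approximate solutions, and not by their conditioning. Sliding and merging can be added to our method freely. However, no method that adds one spike per call can reach the accuracy $\varepsilon$ with fewer calls, by more than the factors in Corollary 6.4, than ours needs for $2\varepsilon$.

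Our bounds concern function values and oracle calls. The master problem is more expensive than the usual weight optimisation step, and we have neither optimised the constants nor tested the method numerically. We do not know whether the powers of the logarithms can be lowered, or whether Theorem 5.2 has a counterpart for signed measures.

## Appendix A Auxiliary lemmas

The following properties of the operator geometric mean are classical.

**Lemma A.1.** *For $Q,Q'\in\mathscr Q$, let $X:=Q^{-1/2}Q'Q^{-1/2}$ and $G:=Q^{1/2}X^{1/2}Q^{1/2}$. Then $G\in\mathscr Q$, and*

$$
\det G=(\det Q\det Q')^{1/2},\qquad G\le\frac{Q+Q'}2,\qquad\|z\|_G^2\le\|z\|_Q\|z\|_{Q'}\quad\text{for all }z\in\hat Y .
$$

*Proof.* All the factors differ from the identity by operators of finite rank, so $G\in\mathscr Q$. The first formula follows from the multiplicativity of the determinant, and the second from $2X^{1/2}\le\mathrm{Id}+X$. With $y:=Q^{1/2}z$, we have

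$$
\|z\|_G^2=\langle X^{1/2}y,y\rangle\le\|y\|\,\|X^{1/2}y\|=\|z\|_Q\|z\|_{Q'}.\qquad∎
$$
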